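\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tst}{T^{\operatorname{st}}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Twisted Traces and the Combed Trisection Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chaidez, Cotler and Cui that a balanced Hopf triplet with non-zero stabilization brackets defines an invariant of compact, oriented $4$-manifolds with an open book on the boundary. A stabilization bracket is the value of a twisted trace on a cointegral, and we observe that this value can be non-zero only if the cophase element is trivial. The combing then drops out of the construction, and the trisection moves can be checked in a few lines each. From the theory of Hopf algebras we use only the basic existence and uniqueness theorem for integrals. The proof is valid over any field.
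\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Hopf algebras are a standard source of quantum invariants in low-dimensional topology. In dimension three, Kuperberg showed how to contract the structure tensors of an involutory Hopf algebra along a Heegaard diagram \cite{Kup91}. He later removed the involutory hypothesis, at the price of decorating the diagram with vector fields \cite{Kup96}.

In dimension four there is a particular reason to look past the semisimple case: semisimple oriented field theories do not detect exotic smooth structures on closed, simply connected manifolds \cite{Reu}. This paper concerns a four-dimensional version of Kuperberg's construction that was designed to accept non-semisimple input.

\subsection{Trisection invariants}
Chaidez, Cotler and Cui \cite{CCC22} defined an invariant of closed $4$-manifolds from involutory \emph{Hopf triplets}, using the trisections of Gay and Kirby \cite{GK}. A categorical generalization appears in \cite{MMT}. In \cite{CCC23}, the same three authors extended their construction to manifolds with boundary and to \emph{balanced} triplets satisfying a non-degeneracy condition. Their proof of invariance develops a calculus of generalized cointegrals, derives a second triangle identity by way of the Drinfeld double, and follows the rotation numbers of a vector field through every move.

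The closest earlier work is that of Mochida \cite{Moc}, who recently proved that a Hopf triplet in characteristic zero is non-degenerate exactly when it is semisimple. This gives a second route to invariance, by reduction to the involutory argument of \cite{CCC22}. Mochida's proof studies the intersection of two Hopf subalgebras. It relies on the structure of projective modules over a Frobenius algebra, the Nichols--Zoeller freeness theorem \cite{NZ} and the Larson--Radford theorem \cite{LR}.

We also reduce to the involutory case, but we use none of these results and never need semisimplicity.

\subsection{Topological input}
Let $X$ be a $4$-manifold with connected, non-empty boundary, and let $\pi$ be an open book on $\partial X$ with one marked binding component. The pair $(X,\pi)$ is presented by a \emph{marked trisection diagram} $T$, which is a surface carrying curves of three colors $\alpha,\beta,\kappa$. Such a diagram has indices $k_1,k_2,k_3$, and boundary sum with a standard diagram $\Tst_i$ raises $k_i$ by one. A \emph{combing} $v$ of $T$ is a vector field on the surface with one saddle on each curve.

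\subsection{Algebraic input}
A Hopf triplet $\cH$ has a Hopf algebra $H_\mu$ for each color $\mu$ and a pairing for each pair of colors. We fix a right cointegral in each algebra. Left multiplication on this cointegral is given by a character $\omega_\mu$, the \emph{cophase element}, and $\cH$ is balanced if in each algebra the square of the antipode is conjugation by the cophase element. The triplet also has a \emph{phase} $q_\cH$, and $k/\!\sim$ denotes the ground field modulo multiplication by $q_\cH$.

\subsection{Main results}
These data determine a scalar $\la(T,v)\ra_\cH$, called the \emph{bracket}. Assume the non-degeneracy condition
\begin{equation}\label{eq:nondeg}
\la\Tst_i\ra_\cH\neq0\qquad\text{for }i=1,2,3.
\end{equation}
Following \cite{CCC23}, choose a diagram $T$ for $(X,\pi)$ and set
\begin{equation}\label{eq:tau}
\tau_\cH(X,\pi):=\Big\{\la(T,v)\ra_\cH\cdot\prod_{i=1}^3\la\Tst_i\ra_\cH^{-k_i}\ \Big|\ v\text{ is a combing of }T\Big\}\subset k/\!\sim.
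\end{equation}
The first assertion below is the main theorem of \cite{CCC23}.

\begin{thm}\label{thm:main}
Let $\cH$ be a balanced Hopf triplet satisfying \eqref{eq:nondeg}. Then the set $\tau_\cH(X,\pi)$ is a diffeomorphism invariant of the pair $(X,\pi)$. Moreover, $q_\cH=1$ and the set has exactly one element, which does not depend on the marking.
\end{thm}

The new step is Proposition \ref{prop:key}. The cointegrals of $H_\beta$ and $H_\kappa$ define two functionals on $H_\alpha$, each of which is a trace up to one twist by $\omega_\alpha$. Because $H_\alpha$ is balanced, one twist acts on the left and the other on the right. Their convolution product is therefore a trace up to \emph{two} twists. But left and right multiplication on a cointegral differ by only \emph{one} twist. If the product is non-zero on a cointegral, then $\omega_\alpha$ must be trivial, and \eqref{eq:nondeg} provides exactly this non-vanishing.

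\begin{remark}[Attribution]
Lemma \ref{lem:radford} is classical \cite{Rad94}, as is the twisted trace property of a single integral. The simplified form of the stabilization bracket in \S\ref{subsec:stab} is due to Mochida \cite[\S4.2]{Moc}. The verification of the moves in \S\ref{subsec:moves} follows the plan of \cite{Kup91,CCC22}. We include proofs of all of these.
\end{remark}

\begin{remark}[Scope]
Mochida's theorem does not assume that $\cH$ is balanced, and so is not superseded by our argument. Also, \cite{CCC23} proves invariance of the unnormalized bracket for triplets that fail \eqref{eq:nondeg}. That statement is not needed for Theorem \ref{thm:main}, and we do not reprove it.
\end{remark}

\subsection*{Outline}
The algebra is in {\bf\S\ref{sec:hopf}} and {\bf\S\ref{sec:triplets}}. In {\bf\S\ref{sec:trisections}} we recall the topology, and in {\bf\S\ref{sec:invariant}} we prove Theorem \ref{thm:main}. Finally, {\bf\S\ref{sec:ss}} records what the argument says about semisimplicity.

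\subsection*{Conventions}
Manifolds of dimension four are smooth, compact, connected and oriented, and diffeomorphisms preserve orientation. Hopf algebras are finite-dimensional over an arbitrary field $k$. (In \cite{CCC23}, $k$ is algebraically closed of characteristic zero.) We write $\Delta(h)=h\sw1\otimes h\sw2$, and we multiply functionals by convolution.

\section{Hopf Algebra}\label{sec:hopf}

\subsection{Integrals and phase}
We take the following basic facts from \cite{LS}; see also \cite[Ch.~10]{Rad12}. The antipode $S$ of a Hopf algebra $H$ is bijective. There are a right cointegral $e\in H$ and a right integral $\lambda\in H^*$, each unique up to a scalar, with
\[
eh=\epsilon(h)e,\qquad \lambda(h\sw1)h\sw2=\lambda(h)1,\qquad\lambda(e)=1.
\]
By uniqueness, there are a group-like element $a\in H$ and a character $\omega\colon H\to k$ such that
\[
h\sw1\lambda(h\sw2)=\lambda(h)a,\qquad he=\omega(h)e.
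\]
These are the \emph{phase} and \emph{cophase elements}. The latter is called $\alpha$ in \cite{CCC23}. It defines two commuting algebra automorphisms of $H$,
\[
\ell(h):=\omega(h\sw1)h\sw2\qquad\text{and}\qquad r(h):=h\sw1\omega(h\sw2).
\]

\begin{definition}
The \emph{generalized cointegrals} of $H$ are $e_{n-1/2}:=r^n(e)$ for $n\in\Z$. We call $H$ \emph{balanced} if $S^2=\ell r^{-1}$, that is, if $S^2(h)=\omega(h\sw1)h\sw2\omega^{-1}(h\sw3)$.
\end{definition}

Put $u:=e_{1/2}=r(e)$. Applying $r$ to $r^{-1}(h)e$ and to $e\,r^{-1}(h)$ gives
\begin{equation}\label{eq:u}
hu=\epsilon(h)u\qquad\text{and}\qquad uh=\omega^{-1}(h)u.
\end{equation}

\begin{lemma}\label{lem:radford}
In any Hopf algebra we have
\begin{equation}\label{eq:flip}
S(e)=\ell(e)\qquad\text{and}\qquad e\sw2\otimes e\sw1=e\sw1\otimes aS^{-2}(e\sw2).
\end{equation}
\end{lemma}

\begin{proof}
We have $e\sw1h\otimes e\sw2=\Delta(eh\sw1)(1\otimes S(h\sw2))=e\sw1\otimes e\sw2S(h)$. Apply $\lambda$ to the first factor, or replace $h$ by $S^{-1}(h)$ and apply $\lambda$ to the second. This yields
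\begin{equation}\label{eq:S}
\lambda(e\sw1h)\,e\sw2=S(h)\qquad\text{and}\qquad\lambda(e\sw2h)\,e\sw1=aS^{-1}(h).
\end{equation}
The first formula with $h=e$ reads $\ell(e)=S(e)$. It also shows that $h\mapsto\lambda(-\,h)$ is injective, so every functional on $H$ has the form $\lambda(-\,h)$. By \eqref{eq:S}, applying such a functional to the first factor of either side of the second identity in \eqref{eq:flip} gives $aS^{-1}(h)$.
\end{proof}

\section{Hopf Triplets}\label{sec:triplets}

We call $\alpha\beta$, $\beta\kappa$ and $\kappa\alpha$ the \emph{cyclic pairs} of colors. The following is the definition of \cite{CCC23} in Sweedler notation.

\begin{definition}\label{def:triplet}
A \emph{Hopf triplet} $\cH$ consists of Hopf algebras $H_\alpha,H_\beta,H_\kappa$ and a pairing $\la-,-\ra\colon H_\mu\otimes H_\nu\to k$ for each cyclic pair $\mu\nu$, subject to three conditions.
\begin{enumerate}[label=(\alph*)]
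\item For $h,h'\in H_\mu$ and $f,f'\in H_\nu$,
\begin{gather*}
\la hh',f\ra=\la h,f\sw1\ra\la h',f\sw2\ra,\qquad
\la h,ff'\ra=\la h\sw2,f\ra\la h\sw1,f'\ra,\\
\la1,f\ra=\epsilon(f),\qquad\la h,1\ra=\epsilon(h),\qquad\la Sh,Sf\ra=\la h,f\ra.
\end{gather*}
\item The phase elements satisfy $\la a_\mu,f\ra=\omega_\nu^{-1}(f)$ and $\la h,a_\nu\ra=\omega_\mu(h)$.
\item For $x\in H_\alpha$, $y\in H_\beta$ and $z\in H_\kappa$,
\[
\la x\sw1,y\sw2\ra\la y\sw1,z\sw2\ra\la S^2z\sw1,x\sw2\ra
=\la x\sw2,y\sw1\ra\la y\sw2,z\sw1\ra\la S^2z\sw2,x\sw1\ra.
\]
\end{enumerate}
The \emph{phase} of $\cH$ is $q_\cH:=\omega_\alpha(a_\alpha)$. We call $\cH$ \emph{balanced} if each $H_\mu$ is balanced, and \emph{unimodular} if each $\omega_\mu$ is the counit.
\end{definition}

Fix non-zero right cointegrals $e^\mu\in H_\mu$, and define functionals on $H_\alpha$ by
\[
\phi(h):=\la h,e^\beta\ra,\qquad\psi(h):=\la e^\kappa,h\ra,\qquad\Theta(h):=\phi(h\sw1)\psi(h\sw2).
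\]
For the rest of this section, $\omega,\ell,r$ and $u$ refer to $H_\alpha$.

\begin{prop}\label{prop:key}
If $H_\alpha$ is balanced and $\Theta(u)\neq0$, then $\omega=\epsilon$.
\end{prop}

\begin{proof}
By (a), (b) and the identity $S^2=\ell r^{-1}$, we have
\[
\la h,a_\beta S^{-2}y\ra=\la S^2r(h),y\ra=\la\ell(h),y\ra,\qquad
\la a_\kappa S^{-2}z,r(h)\ra=\la z,S^2\ell^{-1}r(h)\ra=\la z,h\ra.
\]
Combining these with \eqref{eq:flip} for $e^\beta$ and $e^\kappa$, we find that $\phi$ and $\psi$ are twisted traces:
\begin{align*}
\phi(hh')&=\la h',e^\beta\sw2\ra\la h,e^\beta\sw1\ra
=\la h',e^\beta\sw1\ra\la\ell(h),e^\beta\sw2\ra=\phi(h'\ell(h)),\\
\psi(h'r(h))&=\la e^\kappa\sw2,h'\ra\la e^\kappa\sw1,r(h)\ra
=\la e^\kappa\sw1,h'\ra\la e^\kappa\sw2,h\ra=\psi(hh').
\end{align*}
Since $\ell(h\sw1)\otimes r(h\sw2)=\Delta(\ell r(h))$, it follows that
\[
\Theta(hh')=\Theta(h'\,\ell r(h)).
\]
Now take $h'=u$. By \eqref{eq:u}, the left side is $\epsilon(h)\Theta(u)$ and the right side is
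\[
\omega^{-1}(\ell r(h))\,\Theta(u)=(\omega\,\omega^{-1}\omega)(h)\,\Theta(u)=\omega(h)\Theta(u).\qedhere
\]
\end{proof}

Condition (c) was not used, so the proposition also holds with the colors permuted cyclically.

\section{Trisections and Combings}\label{sec:trisections}

\subsection{Surface diagrams}
A \emph{surface diagram} is a compact, connected, oriented surface $\Sigma$ with three families $\alpha,\beta,\kappa$ of simple closed curves in general position, where curves of the same color are disjoint. A \emph{handleslide} replaces a curve by its band sum with a parallel copy of another curve of the same color.

An \emph{isotopy} moves the three families independently. By transversality, it decomposes into ambient isotopies, \emph{two-point moves}, which create or remove a bigon, and \emph{three-point moves}, which push a strand across a crossing. In each move the strands have distinct colors.

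\subsection{Trisection diagrams}
A relative trisection divides $X$ into three sectors $X_i\cong\natural^{k_i}S^1\times B^3$ and induces an open book on $\partial X$, whose binding is the boundary of the central surface $\Sigma$ \cite{GK}. Its \emph{trisection diagram} is the surface diagram on $\Sigma$ that records the three compression bodies between the sectors \cite{CGP}. The indices $k_1,k_2,k_3$ correspond to the pairs $\alpha\beta,\beta\kappa,\kappa\alpha$. The diagram is \emph{marked} if a component of $\partial\Sigma$ is distinguished.

The diagram $\Tst_i$ is a once-punctured torus with one curve of each color. The two curves of the $i$-th pair are parallel, and the third crosses each of them once. To \emph{stabilize} a diagram, we delete a disk disjoint from its curves and glue in $\Tst_i$. This includes boundary sum with $\Tst_i$ as a special case. It raises $k_i$ by one and fixes the other two indices.

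Like \cite{CCC23}, we rely on the existence and uniqueness of trisections.

\begin{thm}[{\cite{GK}, \cite[Thm.~3]{CGP}}]\label{thm:GK}
Every pair $(X,\pi)$ has a trisection diagram. Any two diagrams of diffeomorphic pairs are related by diffeomorphisms, isotopies, handleslides, stabilizations and destabilizations.
\end{thm}

These sources take $k_1=k_2=k_3$, which can always be arranged by stabilizing.

\subsection{Combings}
A \emph{combing} of a marked diagram is a vector field $v$ on $\Sigma$ with one zero of index $-1$ on each curve, away from the crossings, and no other zeros. Near this \emph{basepoint}, $v$ is tangent to the curve and points away from the zero. Along each unmarked boundary component, $v$ has degree zero relative to the tangent direction. Along the marked one, it has the degree dictated by the Poincar\'e--Hopf formula.

Combings always exist. Indeed, prescribe $v$ near the basepoints and near $\partial\Sigma$. As $\Sigma$ is connected, the Poincar\'e--Hopf count is the only obstruction to extending $v$ without further zeros.

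In \cite{CCC23}, the set \eqref{eq:tau} is indexed by equivalence classes of combings. We will see that all combings give the same value, so the equivalence relation plays no role.

\section{Trisection Invariant}\label{sec:invariant}

\begin{setup}
In this section $\cH$ is a balanced Hopf triplet with non-zero right cointegrals $e^\mu$, and $(T,v)$ is a combed, marked trisection diagram. We orient the curves and choose a metric in which they cross at right angles. A crossing of a $\mu$-curve $\eta$ and a $\nu$-curve $\xi$, where $\mu\nu$ is cyclic, is \emph{positive} if $\xi$ passes from the right of $\eta$ to its left.
\end{setup}

\subsection{Rotation numbers}
Follow a curve $\eta$, starting just after its basepoint, where its tangent agrees with $v$. Let $\theta(\eta;c)$ be the number of counterclockwise turns that the tangent has made relative to $v$ on reaching a point $c$. Let $\theta(\eta)\in\Z+\frac12$ be the total on returning to the basepoint. At a crossing $c$ of $\eta$ and $\xi$ as above, set
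\[
m(c):=2\big(\theta(\eta;c)-\theta(\xi;c)\big)+\tfrac12.
\]
Modulo $\Z$, the difference $\theta(\eta;c)-\theta(\xi;c)$ is $-\frac14$ if $c$ is positive and $\frac14$ otherwise. Thus $m(c)$ is an integer, and it is even exactly when $c$ is positive.

\subsection{Trisection bracket}
We can now recall the bracket of \cite{CCC23}.

\begin{definition}\label{def:bracket}
For each $\mu$-curve $\eta$, expand the iterated coproduct of $e^\mu_{\theta(\eta)}$, and use its factors to \emph{label} the crossings of $\eta$ in order from the basepoint. A crossing $c$ thus receives labels $h\in H_\mu$ and $f\in H_\nu$ with $\mu\nu$ cyclic, and we give it the \emph{weight} $\la S^{m(c)}h,f\ra$. The \emph{bracket} $\la(T,v)\ra_\cH$ is the product of the weights, summed over the Sweedler expansions. A curve without crossings contributes the counit of its element.
\end{definition}

The scalars $\la\Tst_i\ra_\cH$ are computed with the combing specified in \cite[\S5.4]{CCC23}. On $\Tst_2$ it has $\theta(\alpha)=\theta(\kappa)=\frac12$ and $\theta(\beta)=\frac32$. The $\alpha$-curve meets $\beta$ first, with $m=-1$, and then meets $\kappa$, with $m=0$. Writing $u=e^\alpha_{1/2}$, we therefore have
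\begin{equation}\label{eq:T2}
\la\Tst_2\ra_\cH=\la S^{-1}u\sw1,e^\beta_{3/2}\ra\,\la e^\kappa_{1/2},u\sw2\ra.
\end{equation}
The other two scalars are obtained by permuting the colors cyclically.

\subsection{Properties of bracket}
The main theorem follows from two propositions, which we prove in \S\ref{subsec:stab} and \S\ref{subsec:moves}.

\begin{prop}\label{prop:unimodular}
If $\cH$ satisfies \eqref{eq:nondeg}, then $\cH$ is unimodular.
\end{prop}

\begin{prop}\label{prop:moves}
If $\cH$ is unimodular, then the bracket does not depend on the combing, the marking or the orientations of the curves. It is invariant under diffeomorphisms, isotopies and handleslides, and stabilization by $\Tst_i$ multiplies it by $\la\Tst_i\ra_\cH$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:unimodular}, $\cH$ is unimodular, and in particular $q_\cH=\epsilon(a_\alpha)=1$. Since combings exist, Proposition \ref{prop:moves} shows that the set \eqref{eq:tau} has exactly one element, which is independent of the marking. This element is unchanged by diffeomorphisms, isotopies and handleslides. It is also unchanged by stabilization, since the new factor $\la\Tst_i\ra_\cH$ is cancelled by the increase in $k_i$. Now apply Theorem \ref{thm:GK}.
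\end{proof}

\subsection{Bracket of stabilization trisections}\label{subsec:stab}
Here we identify \eqref{eq:T2} with the scalar in Proposition \ref{prop:key}.

\begin{proof}[Proof of Proposition \ref{prop:unimodular}]
Write $a=a_\alpha$. Condition (b) says that $\omega_\kappa=\la-,a\ra$ and $\omega_\beta=\la a^{-1},-\ra$. Using (a) and the identity $S(e^\beta)=\ell(e^\beta)$, we obtain for $h\in H_\alpha$
\begin{align*}
\la e^\kappa_{1/2},h\ra&=\la e^\kappa\sw1,h\ra\la e^\kappa\sw2,a\ra=\psi(ah),\\
\la S^{-1}h,e^\beta_{3/2}\ra&=\la S^{-1}(h)a^{-2},e^\beta\ra=\la a^2h,Se^\beta\ra
=\la a^{-1},e^\beta\sw1\ra\la a^2h,e^\beta\sw2\ra=\phi(ah).
\end{align*}
Hence $\la\Tst_2\ra_\cH=\Theta(au)=\Theta(u)$ by \eqref{eq:u}, and Proposition \ref{prop:key} gives $\omega_\alpha=\epsilon$. The other two brackets give $\omega_\beta=\epsilon$ and $\omega_\kappa=\epsilon$ in the same way.
\end{proof}

\subsection{Proof of Proposition \ref{prop:moves}}\label{subsec:moves}
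Since $\cH$ is unimodular and balanced, each of its algebras has $\ell=r=\id$ and $S^2=\id$. By Lemma \ref{lem:radford} and conditions (a) and (b), we then have
\begin{equation}\label{eq:inv}
e_\theta=e=S(e),\qquad e\sw2\otimes e\sw1=e\sw1\otimes ae\sw2,\qquad
\la a_\mu h,f\ra=\la h,f\ra=\la h,a_\nu f\ra.
\end{equation}
So every $\mu$-curve is labelled by the iterated coproduct of $e^\mu$. The weight of a crossing is $\la h,f\ra$ if it is positive, and $\la Sh,f\ra=\la h,Sf\ra$ if it is negative.

This recipe mentions neither the combing nor the marking, and it makes sense for any surface diagram with oriented, based curves. It is clearly invariant under diffeomorphisms. It is multiplicative under stabilization, because the new curves are disjoint from the old ones. We check the remaining claims in turn.

\medskip
\textbf{Basepoints.} By \eqref{eq:inv} and coassociativity,
\[
e\sw2\otimes\cdots\otimes e\sw n\otimes e\sw1=e\sw1\otimes\cdots\otimes e\sw{n-1}\otimes ae\sw n.
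\]
Thus the labellings before and after a basepoint passes a crossing differ only by a factor of $a$ on one label. By \eqref{eq:inv}, this does not affect the weight.

\medskip
\textbf{Orientations.} Reversing a curve reverses the order of its crossings and changes their signs. A change of sign amounts to applying $S$ to the label from that curve. The net effect is to replace $e$ by $S(e)=e$. From now on, we choose basepoints and orientations as convenient.

\medskip
\textbf{Two-point and three-point moves.} Place the basepoints outside the disk where the move occurs. By coassociativity, we may assign a single Sweedler factor to each strand in the disk and then split it among the crossings of that strand. The disk thereby contributes an element of the convolution algebra $(H_\alpha\otimes H_\beta\otimes H_\kappa)^*$, where a missing color is evaluated by the counit. A positive crossing corresponds to one of the elements
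\[
P=\la x,y\ra\epsilon(z),\qquad Q=\epsilon(x)\la y,z\ra,\qquad R=\la z,x\ra\epsilon(y).
\]
A negative crossing corresponds to its inverse, since $\la h\sw1,f\sw1\ra\la Sh\sw2,f\sw2\ra=\epsilon(h)\epsilon(f)$. If the crossings are listed so that every strand meets them in the listed order, then the disk contributes the product of these elements in that order.

For a two-point move, orient both strands in the same direction. The two crossings have opposite signs, so their product is $1$.

For a three-point move, replace $x$ by $Sx$ in condition (c). This gives the first of the two equations below, and taking inverses gives the second:
\begin{equation}\label{eq:YB}
P^{-1}QR^{-1}=R^{-1}QP^{-1},\qquad PQ^{-1}R=RQ^{-1}P.
\end{equation}
List the corners of the triangle in the order $\alpha\beta,\beta\kappa,\kappa\alpha$, and orient each strand from its earlier corner to its later one. The signs of the corners are $(-,+,-)$ if this order is counterclockwise and $(+,-,+)$ otherwise. The move preserves the signs and reverses the order along every strand. Invariance is therefore exactly \eqref{eq:YB}.

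\medskip
\textbf{Handleslides.} Suppose that $\eta$ slides over $\xi$. After an isotopy of $\eta$ along the band, we may assume that the band crosses no curve. Choose orientations so that the new curve follows $\eta$ and then a parallel copy $\xi'$ of $\xi$, lying to the left of $\xi$ and running in the same direction. Put the basepoints of $\xi$ and of the new curve at the band.

Let $W(h,f)$ be the weight when a strand labelled $f$ passes from right to left across a curve labelled $h$. Depending on the colors, $W(h,f)$ is $\la h,f\ra$ or $\la f,Sh\ra$. A strand passing from left to right has weight $W(Sh,f)$. For either pair of colors, condition (a) gives
\[
W(h,f\sw1)W(h',f\sw2)=W(hh',f),\qquad W(Sh',f\sw1)W(Sh,f\sw2)=W(S(hh'),f).
\]
Thus a strand that crosses both $\xi$ and $\xi'$, where these carry labels $h$ and $h'$, contributes as if it crossed only $\xi$, with label $hh'$.

Let $e$ and $e'$ be the copies of the cointegral on $\xi$ and on the new curve. The crossings inherited from $\eta$ are labelled by the iterated coproduct of $e'\sw1$, and those along $\xi'$ by the iterated coproduct of $e'\sw2$. Since $\Delta$ is multiplicative, the new bracket is the old one with the elements $e'\otimes e$ on $\eta$ and $\xi$ replaced by
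\[
e'\sw1\otimes e\,e'\sw2=e'\sw1\otimes\epsilon(e'\sw2)\,e=e'\otimes e.
\]
The bracket is therefore unchanged. \qed

\section{Semisimplicity}\label{sec:ss}

We end with two observations that are not needed for Theorem \ref{thm:main}. First, for balanced triplets, the ``only if'' half of Mochida's theorem follows from a single bracket.

\begin{cor}
Let $\cH$ be a balanced Hopf triplet in characteristic zero. If one of the scalars $\la\Tst_i\ra_\cH$ is non-zero, then all three Hopf algebras are semisimple.
\end{cor}

\begin{proof}
By \eqref{eq:S}, in any Hopf algebra we have $S^2(h)=\lambda(e\sw1h)S(e\sw2)$. This gives the familiar formula $\operatorname{Tr}(S^2)=\epsilon(e)\lambda(1)$. If $H$ is balanced and $\omega=\epsilon$, then $S^2=\id$, so $\epsilon(e)\lambda(1)=\dim H\neq0$. Here $\epsilon(e)\ne0$ implies that $H$ is semisimple \cite{LS}, and $\lambda(1)\neq0$ implies that $a=1$.

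We may assume that $i=2$. By \S\ref{subsec:stab} we have $\omega_\alpha=\epsilon$, so $H_\alpha$ is semisimple and $a_\alpha=1$. Condition (b) now shows that $\omega_\beta$ and $\omega_\kappa$ are trivial, so $H_\beta$ and $H_\kappa$ are semisimple too.
\end{proof}

Second, in positive characteristic Theorem \ref{thm:main} applies to triplets that are not semisimple.

\begin{example}
Let $G$ be a finite abelian group whose order is zero in $k$. Take $H_\alpha=k[G]$ and $H_\beta=H_\kappa=k[G]^*$. Use evaluation for the $\alpha\beta$ and $\kappa\alpha$ pairings, and $\epsilon\otimes\epsilon$ for the $\beta\kappa$ pairing. All three algebras are commutative and cocommutative, so this is a balanced Hopf triplet. With $e^\alpha=\sum_{t\in G}t$ and $e^\beta=e^\kappa=\delta_1$, each $\la\Tst_i\ra_\cH$ equals $1$. However, $H_\alpha$ is not semisimple.
\end{example}

\end{document}
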